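\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eproof}{\hfill$\Box$\par\vskip 10pt}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The optimal regularity of the shear modulus in strong unique
continuation for the Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular the Lam\'e coefficient $\mu$ must be for unique
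continuation when $\lambda$ is only bounded. In every dimension $n\ge2$, the
strong unique continuation property holds for all $\mu$ with a given modulus
of continuity if and only if the modulus satisfies the Osgood condition. In
the plane, it holds for all $\mu\in W^{1,p}$ if and only if $p>2$. The
positive results take the form of doubling inequalities. The counterexamples
show that even weak unique continuation fails for planar isotropic elasticity
with coefficients that are H\"older continuous of every order less than one.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be open and connected with $0\in\Omega$, and
let $\mu,\lambda,\rho$ be real measurable functions such that
\begin{equation}\label{coef}
\mu\ge\delta_0,\qquad \lambda+2\mu\ge\delta_0,\qquad
|\mu|+|\lambda|+|\rho|\le M_0
\end{equation}
a.e.\ in $\Omega$, where $\delta_0,M_0>0$. We consider real weak solutions
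$u\in H^1_{loc}(\Omega)$ of the Lam\'e system
\begin{equation}\label{lame}
\div\sigma(u)+\rho u=0,\qquad
\sigma(u)=\mu(\nabla u+(\nabla u)^t)+\lambda(\div u)I .
\end{equation}
The system has the strong unique continuation property (SUCP) if no nonzero
solution vanishes to infinite order, in the $L^2$ sense, at a point of
$\Omega$. It has the weak unique continuation property if no nonzero solution
vanishes on a nonempty open set. The SUCP is known in the following cases.

\begin{itemize}
\item $\lambda,\mu\in C^{1,1}$, $n\ge2$: Alessandrini and Morassi \cite{almo}.
\item $\lambda,\mu\in C^{0,1}$: Lin and Wang \cite{lw} for $n=2$, and Lin,
Nakamura and Wang \cite{lnw} for $n\ge2$.
\item $\lambda\in L^\infty$, $\mu\in C^{0,1}$: Escauriaza \cite{es} for $n=2$.
For $n\ge2$, Lin, Nakamura, Uhlmann and Wang \cite{lnuw} proved optimal
three-ball inequalities, and Koch, Lin and Wang \cite{klw} proved doubling
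inequalities.
\item $\lambda\in L^\infty$, $\mu\in W^{2,s}$ with $s>4/3$, $n=2$: Davey, Lin
and Wang \cite{dlw}. See also \cite{dlw0} for weak unique continuation under a
smallness condition on $\mu$ in $W^{1,2}$.
\end{itemize}

It was suggested in \cite{lnuw}, on the basis of the examples of Pli\'s
\cite{pl} and Miller \cite{mi}, that the Lipschitz condition is optimal. Those
examples concern scalar anisotropic equations with $n\ge3$. For such equations
Mandache \cite{ma} disproved unique continuation for non-Osgood moduli, and
Jeznach \cite{je} proved the SUCP for Osgood moduli that satisfy some further
conditions. These results do not predict the answer for \eqref{lame}. Indeed,
scalar equations in the plane have the SUCP with measurable coefficients, and
Liu \cite{liu} has shown that $C^{1/2}$ suffices for isotropic scalar
equations in any dimension. We know of no earlier counterexample for
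\eqref{lame}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is \emph{Osgood} if
$\int_0^1ds/\omega(s)=\infty$. Put
$[\mu]_\omega=\sup_{x\ne y}|\mu(x)-\mu(y)|/\omega(|x-y|)$. We write $B_r$ for
the ball $\{|x|<r\}$, and
\[
U(r)=\|u\|_{L^2(B_r)},\qquad N=1+\log\frac{U(R)}{U(R/4)} .
\]

\begin{theorem}\label{thm1}
Let $n\ge2$, let $\omega$ be any Osgood modulus, and assume \eqref{coef} and
$[\mu]_\omega\le M_0$. There is $R_0>0$, depending only on
$n,\delta_0,M_0,\omega$, with the following property. If $R\le R_0$,
$B_R\subset\Omega$, and $u\in H^1(B_R)$ solves \eqref{lame} with $U(R/4)>0$,
then
\begin{equation}\label{doub}
U(2r)\le e^{\Lambda}U(r)\qquad\text{for all }0<r\le R/4,
\end{equation}
where $\Lambda$ depends only on $n,\delta_0,M_0,\omega,R$ and $N$. If
$\omega(s)/\sqrt s$ is nondecreasing on $(0,1]$, one can take
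$\Lambda=C\Lambda_0$, where $C=C(n,\delta_0,M_0)$ and
\begin{equation}\label{explicit}
\int_{1/\Lambda_0}^{1/(CN)}\frac{ds}{\omega(s)}=C\sqrt R .
\end{equation}
\end{theorem}

For Lipschitz $\mu$ this gives $\Lambda\le CN$, as in \cite{klw}. For
log-Lipschitz $\mu$, that is, for $\omega(s)=s(1+\frac12\log\frac1s)$ on
$(0,1]$, it gives $\Lambda\le CN^{1+C\sqrt R}$.

\begin{theorem}\label{thm2}
Let $n=2$ and $2<p<\infty$. Assume \eqref{coef} and
$\|\nabla\mu\|_{L^p(\Omega)}\le M_0$. There are $R_0,C>0$, depending only on
$p,\delta_0,M_0$, such that \eqref{doub} holds with $\Lambda=CN$ for $R$ and
$u$ as above. Moreover, the optimal three-ball inequality
\begin{equation}\label{three}
U(R/4)\le e\,U(r)^\vartheta U(R)^{1-\vartheta},\qquad
\vartheta=\frac1{C\log(R/r)},
\end{equation}
holds for $0<r\le R/4$.
\end{theorem}

Theorem~\ref{thm2} covers $\mu\in W^{2,s}$ for every $s>1$. The next result
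shows that the hypotheses of both theorems are sharp.

\begin{theorem}\label{thm3}
Fix constants $\mu_0>0$, $\lambda_0>-\mu_0$ and $\varepsilon>0$. There are a
continuous function $\mu$ on $\R^n$ with $|\mu-\mu_0|\le\varepsilon$ and a
nonzero solution $u\in C^1(\R^n)$ of \eqref{lame}, with
$\lambda=\lambda_0+\mu_0-\mu$ and $\rho=0$, in each of the following cases.
\begin{itemize}
\item[\rm(i)] The dimension $n\ge2$ and a non-Osgood modulus $\omega$ are
given, $[\mu]_\omega\le\varepsilon$, and $u$ vanishes on a ball.
\item[\rm(ii)] $n=2$, $\|\nabla\mu\|_{L^2(\R^2)}\le\varepsilon$, and $u$
vanishes to infinite order at $0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Consider coefficients satisfying \eqref{coef} for some $\delta_0,M_0$. For
each $n\ge2$, the SUCP holds whenever $[\mu]_\omega<\infty$ if and only if
$\omega$ is Osgood. The same is true of weak unique continuation. For $n=2$,
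the SUCP holds whenever $\mu\in W^{1,p}_{loc}$ if and only if $p>2$.
\end{corollary}

\begin{remark}\rm
The exponent $\Lambda$ in Theorem~\ref{thm1} cannot in general be linear in
$N$. We show in Remark~\ref{last} that \eqref{three} fails, already in the
plane, for every modulus with $\omega(s)/s\to\infty$ as $s\to0$. We do not
decide the case $\mu\in W^{1,p}$, $2<p<\infty$, in dimensions $n\ge3$.
\end{remark}

The proof of Theorem~\ref{thm1} uses the reduced system of \cite{lnuw} and
convex Carleman weights as in \cite{kt,klw}. We divide the equation by a
mollification of $\mu$ at scale $|x|/\tau$, as is done for scalar equations in
\cite{liu}. The weight solves a differential equation involving $\omega$, an
idea found in \cite{ta,dp}; Lemma~\ref{weights} shows that the Osgood condition
alone keeps its slope bounded. For Theorem~\ref{thm2} we adapt a nonradial
weight to $\nabla\mu$, in the spirit of \cite{wo,kt}. The counterexamples pass
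through a sequence of increasing frequencies, like those of \cite{pl,mi,me}.
The new difficulty there is that a single scalar coefficient must absorb the
error in a system. We overcome it by reducing \eqref{lame} to the equation
$\db^2Z=\nu\,\overline{\partial^2Z}$ with $\nu$ real, and correcting an
approximate solution by negative Fourier modes only.

\section{Reduced system and estimates}\label{sec2}

Here $\|\cdot\|$ is the $L^2$ norm, and $X\lesssim Y$ means $X\le CY$ with
$C=C(n,\delta_0,M_0)$. We put $t=-\log|x|$ and regard functions of $t$ as
radial functions. A prime denotes $d/dt$. Fix $R\le1$ and $t_0=-\log R$. A
pair $(\tau,\kappa)$ of locally Lipschitz functions on $[t_0,\infty)$ is
\emph{admissible} if, a.e.,
\begin{equation}\label{adm}
\begin{gathered}
\tau\ge40,\qquad \tfrac12\le\kappa\le\tfrac14\tau,\qquad
0\le\tau'\le\tfrac14\kappa\tau,\qquad |\kappa'|\le\tfrac14\kappa^2,\\
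\kappa^2\le\tau'+\operatorname{dist}(\tau,\Z)^2 .
\end{gathered}
\end{equation}
For such a pair we set
\[
h(t)=\int_{t_0}^t\tau,\qquad \varphi=|x|^{-n/2}e^h,\qquad \delta=|x|/\tau .
\]
The functions $1/\tau$ and $1/\kappa$ are $\frac14$-Lipschitz in $t$. Hence
$|\nabla\delta|\le1$, and on each ball $B(x,\delta(x))$ with $0<|x|\le3R/4$,
the functions $\tau,\kappa,\delta,\varphi$ are comparable to their values at
$x$. We can cover $B_{3R/4}\setminus\{0\}$ by balls $B(x,\delta(x)/2)$ whose
doubles have bounded overlap. Interior estimates on these balls can therefore
be summed with any of these weights.

\begin{lemma}\label{lap}
Let $(\tau,\kappa)$ be admissible, and let $b=|x|\varphi$ or $b=\kappa\varphi$.
If $w,F,G,g\in L^2$ have compact support in $B_{3R/4}\setminus\{0\}$ and
$\Delta w=\div\div F+\div G+g$, then
\[
\|\kappa bw\|\lesssim\|\tau b(|F|+\delta|G|+\delta^2|g|)\| .
\]
\end{lemma}

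\pf We first show that
\begin{equation}\label{basic}
\|\kappa by\|\le4\|\tau b\delta^2\Delta y\|,\qquad
y\in C_0^\infty(B_R\setminus\{0\}).
\end{equation}
Write $b=|x|^{-n/2}\beta(t)$. Then $\beta'/\beta=\tau-j+\gamma$ with
$j\in\{0,1\}$ and $|\gamma|\le\kappa/4$. The measure $|x|^{-n}dx$ is the
product measure on $\R\times S^{n-1}$. On spherical harmonics of degree $k$ we
have $|x|^2\Delta=(\partial_t-k-n+2)(\partial_t+k)$. It thus suffices to prove
$\|\kappa\beta y\|\le4\|\beta f/\tau\|$ in $L^2(dt)$, where $z=y'+ky$ and
$f=z'-(k+n-2)z$.

The function $\tilde y=\beta y$ satisfies
$\tilde y'+(k+j-\tau)\tilde y=\beta z+\gamma\tilde y$. The squared norm of the
left side is
\[
\int\tilde y'^2+\big((k+j-\tau)^2+\tau'\big)\tilde y^2\,dt
\ge\|\kappa\tilde y\|^2 .
\]
Hence $\|\kappa\beta y\|\le2\|\beta z\|$. Next, \eqref{adm} gives
$(\beta^2/\tau)'\ge\beta^2$, so that
\[
-\int\frac{\beta^2}\tau fz\,dt
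\ge\frac12\int\Big(\frac{\beta^2}\tau\Big)'z^2\,dt\ge\frac12\|\beta z\|^2 .
\]
Thus $\|\beta z\|\le2\|\beta f/\tau\|$, and \eqref{basic} follows.

By \eqref{basic} and the Hahn--Banach theorem, there is $\psi$ with
$\Delta\psi=\kappa^2b^2w$ in $B_R\setminus\{0\}$ and
$\|\psi/(\tau b\delta^2)\|\le4\|\kappa bw\|$. Since $\kappa\le\tau$, the
interior $H^2$ estimate on the balls $B(x,\delta(x))$ gives
\[
\big\|(\tau b)^{-1}(|\nabla^2\psi|+\delta^{-1}|\nabla\psi|
+\delta^{-2}|\psi|)\big\|_{L^2(B_{3R/4})}\lesssim\|\kappa bw\| .
\]
The lemma now follows from
$\|\kappa bw\|^2=\int w\Delta\psi=\int F:\nabla^2\psi-G\cdot\nabla\psi+g\psi$.
\eproof

\begin{lemma}\label{carl}
There is $\eta_0\in(0,1)$, depending only on $n,\delta_0,M_0$, such that the
following holds. Let $[\mu]_\omega\le M_0$ and $R\le\eta_0$, and let
$(\tau,\kappa)$ be admissible with
\begin{equation}\label{small}
\tau^2\omega(\delta)\le\eta_0\kappa^2 .
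\end{equation}
If $w\in H^1$ and $F,G\in L^2$ have compact support in
$B_{3R/4}\setminus\{0\}$ and $\div\sigma(w)+\rho w=\div F+G$, then
\[
\|\kappa^2\varphi(|w|+\delta|\nabla w|)\|
\lesssim\|\tau|x|\varphi(|F|+\delta|G|)\| .
\]
\end{lemma}

\pf Let $\tilde\mu(x)=\delta(x)^{-n}\int\phi((x-y)/\delta(x))\mu(y)\,dy$,
where $0\le\phi\in C_0^\infty(B_1)$ and $\int\phi=1$. Then
$\tilde\mu\ge\delta_0$ and
$|\tilde\mu-\mu|+\delta|\nabla\tilde\mu|\lesssim\omega(\delta)$. As in
\cite{lnuw}, put
\[
a=\frac{\lambda+\mu}{\lambda+2\mu},\qquad v=\frac{\lambda+2\mu}\mu\div w .
\]
Then $\div(\sigma(w)/\mu)=\Delta w+\nabla(av)$ and $\div w+av=v$. Dividing the
equation by $\tilde\mu$, and then taking the divergence, we obtain the reduced
system
\begin{equation}\label{red}
\Delta w+\nabla(av)=\div F_1+G_1,\qquad \Delta v=\div\div F_1+\div G_1,
\end{equation}
where
\[
F_1=\frac F{\tilde\mu}+\Big(\frac1\mu-\frac1{\tilde\mu}\Big)\sigma(w),\qquad
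G_1=\frac{G-\rho w}{\tilde\mu}+(\sigma(w)-F)\nabla\frac1{\tilde\mu}.
\]
Thus $|F_1|+\delta|G_1|\lesssim
E:=|F|+\delta|G|+\omega(\delta)|\nabla w|+\delta|w|$.

Apply Lemma~\ref{lap} to $v$ with $b=|x|\varphi$, and to the components of $w$
with $b=\kappa\varphi$. This gives
\[
\|\kappa|x|\varphi v\|\lesssim\|\tau|x|\varphi E\|,\qquad
\|\kappa^2\varphi w\|\lesssim\|\kappa|x|\varphi(|v|+E)\| .
\]
The interior $H^1$ estimate for the first equation in \eqref{red} gives
\[
\|\kappa^2\varphi\delta\nabla w\|\lesssim\|\kappa^2\varphi w\|
+\|\kappa^2\varphi\delta(|v|+E)\| .
\]
Since $\kappa\delta\le|x|$ and $\kappa\le\tau$, we conclude that
$\|\kappa^2\varphi(|w|+\delta|\nabla w|)\|\lesssim\|\tau|x|\varphi E\|$.
Finally, $\tau|x|\omega(\delta)\le\eta_0\kappa^2\delta$ and
$\tau|x|\delta\le4R^2\kappa^2$. The last two terms of $E$ are therefore
absorbed if $\eta_0$ is small.
\eproof

If $u$ solves \eqref{lame} and $\chi$ is a cutoff function, then
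\begin{equation}\label{cut}
\div\sigma(\chi u)+\rho\chi u=\div F+G,\qquad
|F|\lesssim|\nabla\chi||u|,\quad |G|\lesssim|\nabla\chi||\nabla u|,
\end{equation}
with $F=\sigma(\chi u)-\chi\sigma(u)$ and $G=\sigma(u)\nabla\chi$. We also need
a Caccioppoli inequality.

\begin{lemma}\label{cacc}
If the oscillation of $\mu$ in $B_R$ is small in terms of $n$ and $\delta_0$,
then $\|\chi\nabla u\|\lesssim\|(|\chi|+|\nabla\chi|)u\|$ for all solutions $u$
and all $\chi\in C_0^\infty(B_R)$.
\end{lemma}

\pf Let $w=\chi u$ and $Q=(\nabla w)^t:\nabla w-(\div w)^2$, so that
$\int Q=0$. We have
\begin{align*}
\sigma(w):\nabla w
&=\tfrac\mu2|\nabla w-(\nabla w)^t|^2+(\lambda+2\mu)(\div w)^2+2\mu Q\\
&\ge\delta_0(|\nabla w|^2-Q)+2\mu Q .
\end{align*}
Subtracting a constant from $\mu$ in the last term, we get
$\int\sigma(w):\nabla w\ge\frac12\delta_0\|\nabla w\|^2$. Now test \eqref{cut}
with $w$ and use the Cauchy--Schwarz inequality.
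\eproof

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Let $K=64/\eta_0$. Choose $R_0\le\eta_0$ so small that $K\omega(R_0)\le1/16$
and Lemma~\ref{cacc} applies. The Osgood condition enters through the
following lemma.

\begin{lemma}\label{weights}
For every $R\le R_0$ and $\tau_0\ge40$ there is an admissible pair satisfying
\eqref{small}, with $\tau(t_0)=\tau_0$ and $\tau_\infty:=\sup\tau<\infty$. The
pair depends only on $K,\omega,R,\tau_0$. If $\omega(s)/\sqrt s$ is
nondecreasing on $(0,1]$, then
$\int_{2/\tau_\infty}^{1/\tau_0}ds/\omega(s)\le2K\sqrt R$.
\end{lemma}

\pf Solve
\[
\tau'=K\tau^2\omega(e^{-t}/\tau),\qquad \tau(t_0)=\tau_0,
\]
and put $\kappa=\sqrt{\tau'}$. Let $[t_0,T)$ be the maximal interval on which
the solution exists and $\kappa>2$; it may be empty. On this interval
\eqref{small} holds, $\kappa\le\tau/4$, and $\tau'/\tau\le\kappa/4$. By
concavity, the logarithmic derivative of $\omega(\delta(t))$ lies between
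$\delta'/\delta=-1-\tau'/\tau$ and $0$. Hence
$-\frac12\le\kappa'/\kappa\le\tau'/\tau$, and \eqref{adm} holds.

We claim that $T<\infty$ and that $\tau$ stays bounded. Put
\[
\Phi(s)=\int_s^1\frac{dr}{\omega(r)},\qquad
\ell=\frac{\delta}{\omega(\delta)},\qquad
H=\Phi(\delta)+\ell(1+\log\kappa^2).
\]
Then $0<\ell\le1$, $\ell'\le0$, $\kappa^2=K\tau^2\delta/\ell$, and
$\ell\tau'/\tau=Ke^{-t}$. Consequently
\begin{align*}
H'&=-\ell\frac{\delta'}\delta+\ell'(1+\log\kappa^2)
+\ell\Big(2\frac{\tau'}\tau+\frac{\delta'}\delta-\frac{\ell'}\ell\Big)\\
&=\ell'\log\kappa^2+2Ke^{-t}\le2Ke^{-t}.
\end{align*}
It follows that $\Phi(\delta)\le H(t_0)+2KR$. Since $\Phi(0+)=\infty$, the
function $\delta=e^{-t}/\tau$ is bounded away from zero on $[t_0,T)$. This
proves the claim. If $T>t_0$, we must then have $\kappa(T)=2$. In all cases
$K\tau^2\omega(\delta)\le4$ at $t=T$.

On $[T,T+6]$ define $1/\kappa=\frac12+\frac14(t-T)$, and take $\tau'$ to be a
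constant in $[4,5]$ for which $\tau(T+6)\in\Z+\frac12$. For $t\ge T+6$ keep
$\tau$ constant and $\kappa=\frac12$. Then \eqref{adm} continues to hold. Also
$\tau_\infty\le\tau(T)+30\le2\tau(T)$, so
$K\tau^2\omega(\delta)\le16\le64\kappa^2$ for $t\ge T$. This is \eqref{small}.

If $\omega(s)/\sqrt s$ is nondecreasing, then
$\omega(\delta)\le e^{-t/2}\omega(1/\tau)$. Thus
$(\Phi(1/\tau))'\le Ke^{-t/2}$ on $[t_0,T)$, and integration gives the last
assertion.
\eproof

Let $r\le R/4$. Take a smooth $\chi$ with $|\nabla\chi|\lesssim1/|x|$ such that
\begin{equation}\label{chi}
\chi=1\ \text{ for }\ \tfrac34r\le|x|\le\tfrac12R,\qquad
\chi=0\ \text{ for }\ |x|\le\tfrac12r\ \text{ and for }\ |x|\ge\tfrac23R .
\end{equation}
Write $\varphi[s]$ for the value of $\varphi$ at $|x|=s$, and $\tau_1$ for the
value of $\tau$ at $|x|=R/2$. Both $\varphi$ and $\tau$ are nonincreasing in
$|x|$. Apply Lemma~\ref{carl} to \eqref{cut}, and estimate $\nabla u$ on the
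support of $\nabla\chi$ by Lemma~\ref{cacc}. After adding $\varphi[s]U(r)$ to
both sides, we find for $r\le s\le R/2$ that
\begin{equation}\label{pre}
\varphi[s]U(s)\le C\tau_\infty\varphi[r/2]U(r)+C\tau_1\varphi[R/2]U(R).
\end{equation}
We have $\varphi[R/4]\ge2^{\tau_1}\varphi[R/2]$ and $U(R)\le e^NU(R/4)$. Choose
$\tau_0=C'N$ with $C'$ large. Since $\tau_1\ge\tau_0$, the last term of
\eqref{pre} is then at most $\frac12\varphi[R/4]U(R/4)$. By \eqref{pre} with
$s=R/4$, this term is therefore no larger than the one before it. Taking
$s=2r$ now gives
\[
U(2r)\le2C\tau_\infty4^{\tau_\infty+n/2}U(r).
\]
This is \eqref{doub} with $\Lambda\lesssim\tau_\infty$, and \eqref{explicit}
follows from Lemma~\ref{weights}.
\eproof

Iterating \eqref{doub} bounds $U(r)$ from below by a power of $r$. So a
solution that vanishes to infinite order at $x_0$ is zero on $B(x_0,R/4)$,
whenever $R\le R_0$ and $\overline{B(x_0,R)}\subset\Omega$. The set of zeros of
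infinite order is thus open and closed in $\Omega$, and the SUCP follows. This
argument also applies to Theorem~\ref{thm2}, so Corollary~\ref{cor} is a
consequence of the three theorems.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

In this section constants may also depend on $p$. We write $z=x_1+ix_2$,
$\db=\frac12(\partial_1+i\partial_2)$,
$\partial=\frac12(\partial_1-i\partial_2)$ and $u=u_1+iu_2$. Then
$\div u=2\Re\partial u$, and \eqref{lame} becomes
\begin{equation}\label{cplx}
4\partial(\mu\db u)+2\db((\lambda+\mu)\div u)+\rho u=0 .
\end{equation}
Put $f=\bar u$ and
\[
V=2\mu\partial u+(\lambda+\mu)\div u
=2(\lambda+2\mu)\Re\partial u+2i\mu\Im\partial u .
\]
By \eqref{cplx},
$\db V=2\db\mu\,\partial u-2\partial\mu\,\db u-\frac12\rho u$. Let
$W=1+|\nabla\mu|$ in $B_R$ and $W=0$ elsewhere. Then $\|W\|_{L^p}\lesssim1$,
and in $B_R$
\begin{equation}\label{sys}
|\db f|\lesssim|V|,\qquad |\db V|\lesssim W(|\nabla f|+|f|).
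\end{equation}

Let $\alpha=\frac12-\frac1p$. Suppose $f\in W^{1,q}_{loc}$ with $q\ge2$. By
\eqref{sys} and interior estimates for $\db$, we have $V\in W^{1,q_1}_{loc}$
with $1/q_1=1/q+1/p$. Sobolev embedding and \eqref{sys} then give
$f\in W^{1,q_2}_{loc}$ for every finite $q_2\ge2$ with $1/q_2\ge1/q-\alpha$.
After finitely many steps, $f\in W^{1,q}_{loc}$ for all $q<\infty$ and
$V\in W^{1,q}_{loc}$ for all $q<p$. For small $R$, Lemma~\ref{cacc} applies by
Morrey's inequality. The same steps on rescaled discs then give
\begin{equation}\label{sup}
|f(z)|+|z||V(z)|\lesssim|z|^{-1}\|u\|_{L^2(B(z,|z|/4))},\qquad 0<|z|\le3R/4 .
\end{equation}

We now construct the weight. Fix $2<p_1<p_2<p$ and define $q$ by
$1/p_1=1/p_2+1/q$. Write $\av{g}{s,E}=(|E|^{-1}\int_E|g|^s)^{1/s}$. Let
$m=(M(W^{p_2}))^{1/p_2}$, where $M$ is the uncentered Hardy--Littlewood maximal
operator. Then $\|m\|_{L^p}\lesssim1$. The theorem of Coifman and Rochberg
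\cite{cr} states that, for $0<\theta<1$, the average of $(Mg)^\theta$ over any
disc is at most $C_\theta$ times its infimum there. Hence, for every disc $D$,
\begin{equation}\label{A1}
\av{W}{p_2,D}\le\inf_Dm,\qquad \av{m}{p_1,D}\lesssim\inf_Dm .
\end{equation}
Define
\[
\psi(z)=\frac1{2\pi}\int_{\C}\log\Big|1-\frac z\zeta\Big|\,
\frac{m(\zeta)}{|\zeta|}\,dA(\zeta).
\]
Then $\Delta\psi=m/|z|$. H\"older's inequality and scaling give
$|\psi|+|z||\nabla\psi|\lesssim|z|^{2\alpha}$. For $L\ge1$ and
$\tau\in\{\frac32,\frac52,\dots\}$ set
\[
h=\tau(-\log|z|+|z|^\alpha+L\psi),\qquad\text{so that}\qquad
\Delta h=\tau\big(\alpha^2|z|^{\alpha-2}+Lm/|z|\big)
\]
for $z\ne0$. If $R$ is small in terms of $L$, then in $B_{2R}\setminus\{0\}$
\begin{equation}\label{hb}
\tfrac12\tau|z|^\alpha\le h+\tau\log|z|\le2\tau|z|^\alpha,\qquad
|\nabla h|\le2\tau/|z| .
\end{equation}

\begin{lemma}\label{plane}
Let $f\in W^{1,q}$, $V\in W^{1,p_1}$ and $0\le S\in L^\infty$ have compact
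support in $B_R\setminus\{0\}$, and suppose that
\[
|\db f|\lesssim|V|+S,\qquad |\db V|\lesssim W(|\nabla f|+|f|+S)+S/|z| .
\]
If $L$ is large and then $R$ is small, independently of $\tau$, we have
$\sup e^h|f|/|z|\lesssim\sup e^hS$.
\end{lemma}

\pf No implicit constant below depends on $L$, $R$ or $\tau$. Let $\ell(z)$ be
the largest number $\ell\le|z|/10$ for which $\int_{B(z,\ell)}\Delta h\le30$.
This function is positive and $1$-Lipschitz on $\C\setminus\{0\}$. Put
\[
X=\sup e^h|V|,\qquad Y=\sup e^h|f|/\ell,\qquad \Sigma=\sup e^hS,\qquad
T=X+Y+\Sigma .
\]
These quantities are finite.

Fix $z_0\in B_R\setminus\{0\}$. Let $\ell_0=\ell(z_0)$ and
$D_j=B(z_0,j\ell_0)$. On $D_4$, $|z|$ is comparable to $|z_0|$ and
$\ell\le5\ell_0$. By \eqref{A1},
$\av{\Delta h}{p_1,D_4}\lesssim\inf_{D_4}\Delta h\lesssim\ell_0^{-2}$. For
$j=2,4$, let $-\Delta g_j=\Delta h$ in $D_j$ with $g_j=0$ on $\partial D_j$.
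Since $p_1>2$, we have $0\le g_j\lesssim1$ and $|\nabla g_j|\lesssim1/\ell_0$.
Thus $h+g_j=\Re F_j$, where $F_j$ is holomorphic in $D_j$ and
$|\partial F_j|\lesssim\tau/|z_0|+1/\ell_0$. The interior $W^{1,q}$ estimate
for $\db$ gives $\av{\nabla(e^{F_4}f)}{q,D_2}\lesssim T$, and hence
\begin{equation}\label{grad}
\av{e^h\nabla f}{q,D_2}\lesssim(1+\tau\ell_0/|z_0|)T .
\end{equation}
There are two bounds for $W$. H\"older's inequality gives
$\ell_0\av{W}{p_2,D_2}\lesssim\ell_0^{2\alpha}$, while \eqref{A1} and the
definition of $\ell$ give $\av{W}{p_2,D_2}\lesssim|z_0|/(L\tau\ell_0^2)$. Using
them for the two terms in \eqref{grad}, we obtain
\begin{equation}\label{dV}
\ell_0\av{e^h\db V}{p_1,D_2}\lesssim(R^\alpha+L^{-1})T+\Sigma .
\end{equation}
We claim that at $z_0$
\begin{equation}\label{claim}
\begin{aligned}
e^h|f|/\ell_0&\le\tfrac14Y+C(X+\Sigma),\\
e^h|V|&\le\tfrac14X+C(R^\alpha+L^{-1})T+C\Sigma .
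\end{aligned}
\end{equation}

Suppose first that $\ell_0<|z_0|/10$. Then $\int_{D_1}\Delta h=30$, and Green's
formula gives $g_2(z_0)\ge30\log2/(2\pi)>\log20$. The Cauchy--Pompeiu formula
for $e^{F_2}w$ on $D_2$ yields
\[
e^{h(z_0)}|w(z_0)|\le\tfrac1{20}\sup_{\partial D_2}e^h|w|
+C\ell_0\av{e^h\db w}{p_1,D_2}.
\]
Taking $w=f$ and $w=V$, and using \eqref{dV}, we get \eqref{claim}.

Suppose next that $\ell_0=|z_0|/10$. The first term of $\Delta h$ then forces
$\tau|z_0|^\alpha\lesssim1$, so $e^{h(z_0)}\lesssim|z_0|^{-\tau}$ by
\eqref{hb}. For $\beta\in\Z+\frac12$, apply the Cauchy--Pompeiu formula to the
compactly supported function $z^{-\beta-1/2}w$. Splitting the integral into
dyadic annuli $A_r=\{r<|z|<2r\}$, we find
\begin{align*}
|z_0|^{-\beta}|w(z_0)|
&\le\frac1\pi\int\frac{|z_0|^{1/2}}{|z|^{1/2}|z-z_0|}\,
|z|^{-\beta}|\db w|\,dA\\
&\lesssim\sup_{r<R}\,r\av{|z|^{-\beta}\db w}{p_1,A_r}.
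\end{align*}
The choice $w=f$, $\beta=\tau+1$ gives the first inequality in \eqref{claim}.
For the second, cover $A_r\cap B_R$ by discs $B(z,\ell(z))$ with bounded
overlap. Then \eqref{grad} gives $\av{e^h\nabla f}{q,A_r}\lesssim\tau T$. Also
$r\av{W}{p_2,A_r}\lesssim r^{2\alpha}$, and
$|z|^{-\tau}\le e^{-\tau r^\alpha/2}e^h$ on $A_r$. So the choice $w=V$,
$\beta=\tau$ gives
\[
e^{h(z_0)}|V(z_0)|\lesssim
T\sup_{r<R}\tau r^{2\alpha}e^{-\tau r^\alpha/2}+\Sigma
\lesssim R^\alpha T+\Sigma .
\]

This proves \eqref{claim}. Taking the supremum over $z_0$, and choosing $L$
large and $R$ small, we obtain $X+Y\lesssim\Sigma$.
\eproof

To prove the theorem, take $\chi$ as in \eqref{chi}. By \eqref{sys},
Lemma~\ref{plane} applies to $\chi f$ and $\chi V$ with
$S=|\nabla\chi|(|f|+|z||V|)$. For small $R$, \eqref{hb} gives
$|z|^{-\tau}\le e^h\le2^{\tau/4}|z|^{-\tau}$. We estimate $S$ by \eqref{sup}
and integrate the resulting bound for $|u|^2$ over $r<|z|<s$. For
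$r\le s\le R/2$ this yields
\[
s^{-\tau-2}U(s)\le
C2^{\tau/4}\big((r/2)^{-\tau-2}U(r)+(R/2)^{-\tau-2}U(R)\big).
\]
Choose $\tau$ within distance $1$ of $C'N$, with $C'$ large. Taking $s=R/4$ and
then $s=2r$, as after \eqref{pre}, we obtain \eqref{doub} with $\Lambda=CN$.
Iteration gives $\log(U(R)/U(r))\le CN\log(R/r)$, which is \eqref{three}.
\eproof

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

We work in the plane and start from the equation
\begin{equation}\label{belt}
\db^2Z=\nu\,\overline{\partial^2Z},\qquad \nu\ \text{real}.
\end{equation}
It is a second order analogue of the Beltrami equation used for conductivities
in \cite{ap}. Put $c=-(\lambda_0+3\mu_0)/(\lambda_0+\mu_0)$.

\begin{lemma}\label{reduce}
Let $Z\in C^2(\C)$ solve \eqref{belt} with $|c\nu|\le\frac12$. Then
\[
u=\db(\bar Z+cZ),\qquad \mu=\mu_0\frac{1+\nu}{1+c\nu},\qquad
\lambda=\lambda_0+\mu_0-\mu
\]
satisfy \eqref{lame} with $\rho=0$, and
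$\db u=(1+c\nu)\overline{\partial^2Z}$.
\end{lemma}

\pf The formula for $\db u$ follows from \eqref{belt}. Let
$G=(1+\nu)\overline{\partial^2Z}=\db^2(Z+\bar Z)$. Then $\mu\db u=\mu_0G$. Also
$\div u=(1+c)\partial\db(Z+\bar Z)$, so $\db\div u=(1+c)\partial G$ in the
sense of distributions. Since $(\lambda+\mu)(1+c)=-2\mu_0$, equation
\eqref{cplx} holds.
\eproof

Write $z=e^{-t+i\theta}$. Both counterexamples come from the following
construction.

\begin{proposition}\label{constr}
There are absolute constants $A,C$ with the following property. Let
$1\le J\le\infty$, and let $k_j,d_j$ $(0\le j\le J)$ be positive integers with
\begin{equation}\label{seq}
k_{j+1}=k_j+d_j,\qquad d_j\le d_{j+1}\le4d_j,\qquad k_j\ge Ad_j .
\end{equation}
Put $t_0=0$, $t_{j+1}=t_j+1/d_j$ and $\alpha_j=(d_j/k_j)^2$. Then \eqref{belt}
has a solution $Z\in C^2(\C)$, $\nu=\sum\nu_j$, such that:
\begin{itemize}
\item[\rm(a)] The $\nu_j$ are real $C^1$ functions supported in the disjoint
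annuli $|t-t_j|\le1/(10d_j)$, with $|\nu_j|\le C\alpha_j$ and
$|z||\nabla\nu_j|\le Ck_j\alpha_j$.
\item[\rm(b)] $\partial^2Z\ne0$ on the circles $t=t_j$, and
$\|Z-z^{k_0}\|_{C^2(\C)}\le Ck_0^2e^{k_0/10}$.
\item[\rm(c)] If $J<\infty$, then $Z$ is a nonzero multiple of $z^{k_J}$ near
$0$. If $J=\infty$ and $t_j\to t_\infty<\infty$, then $Z=0$ for
$|z|\le e^{-t_\infty}$. If $t_j\to\infty$, then $\nabla Z$ vanishes to infinite
order at $0$.
\end{itemize}
\end{proposition}

\pf Let $P=4z^2\partial^2$ and $Q=4\bar z^2\db^2$. Away from $0$, equation
\eqref{belt} reads $QZ=\nu\overline{PZ}$. On functions $y(t)e^{im\theta}$,
\begin{equation}\label{PQ}
P=(\partial_t-m)(\partial_t-m+2),\qquad Q=(\partial_t+m)(\partial_t+m+2).
\end{equation}
We shall fix $\eta\le1/10$ small and then $A$ large. Until then $C$ is an
absolute constant and $C_\eta$ depends only on $\eta$. Put
$I_j=[t_j-\eta/d_j,\,t_j+\eta/d_j]$.

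For $g=\sum_mg_m(t)e^{im\theta}$ with $g_m\in C^1(I_j)$, let
\[
\|g\|_j=\sum_m\Big(\big(1+|m|/k_j\big)\sup_{I_j}|g_m|
+k_j^{-1}\sup_{I_j}|g_m'|\Big).
\]
This is a Banach algebra norm, invariant under complex conjugation. Let
$\mathcal X$ be the Banach space of sequences $g=(g^j)$ such that $g^j$
vanishes for $t$ outside the middle half of $I_j$ and
$\|g\|_{\mathcal X}=\sup_j\|g^j\|_j/\alpha_j<\infty$.

\medskip\noindent{\it Step 1. An approximate solution.}
Let $h$ be continuous with $h(0)=0$ and slope $k_j$ on $(t_j,t_{j+1})$. We give
it slope $k_0$ for $t<0$, and slope $k_J$ for $t>t_J$ if $J<\infty$. Put
$E_j=e^{-h(t_j)-k_j(t-t_j)}$, so that $E_je^{ik_j\theta}$ is a multiple of
$z^{k_j}$. Since
\begin{equation}\label{ratio}
E_{j+1}/E_j=e^{-d_j(t-t_{j+1})},
\end{equation}
the function $E_j$ is comparable to $e^{-h}$ on the convex hull of
$I_{j-1}\cup I_j\cup I_{j+1}$. Here and below, terms with indices out of range
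are omitted.

Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$
on $[\frac12,\infty)$. Let $\zeta_j=\zeta(d_j(t-t_j)/\eta)$, and define the
smoothed ramps
\[
S_j=\zeta_j(1-\zeta_{j+1})\,
\frac{e^{-2t_j}-e^{-2t}}{e^{-2t_j}-e^{-2t_{j+1}}}+\zeta_{j+1},\qquad 0\le j<J .
\]
Set $S_{-1}=1$, and $S_J=0$ if $J<\infty$. Define
\[
a_j=S_{j-1}-S_j,\qquad Z^*=\sum_ja_jE_je^{ik_j\theta}.
\]
By \eqref{PQ},
\begin{align*}
Q(a_lE_le^{ik_l\theta})&=E_le^{ik_l\theta}(a_l''+2a_l'),\\
P(a_lE_le^{ik_l\theta})&=E_le^{ik_l\theta}
(\partial_t-2k_l)(\partial_t-2k_l+2)a_l .
\end{align*}
Outside the middle halves of the $I_j$, each $a_l$ is locally an affine
function of $e^{-2t}$, so $QZ^*=0$ there. On $I_j$ only $a_{j-1},a_j,a_{j+1}$
can be nonzero. There $|a_j-1|+|a_{j\pm1}|\le C\eta$, and the derivatives of
order $s\le3$ of these functions are bounded by $C_\eta d_j^s$. In view of
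\eqref{ratio}, on $I_j$ we therefore have
\begin{equation}\label{approx}
PZ^*=4k_j^2E_je^{ik_j\theta}(1+b^j),\qquad
QZ^*=4k_j^2E_je^{-ik_j\theta}f^j,
\end{equation}
where
\begin{equation}\label{bf}
\|b^j\|_j\le C\eta+C_\eta/A,\qquad \|f\|_{\mathcal X}\le C_\eta .
\end{equation}
The function $f^j$ has only the positive Fourier modes $k_j+k_l$, $|l-j|\le1$.

\medskip\noindent{\it Step 2. Corrections with negative modes.}
Let $q\in\mathcal X$, and suppose each $q^l$ has only modes $m\le0$. We solve
\begin{equation}\label{Yl}
QY_l=4k_l^2E_le^{-ik_l\theta}q^l,\qquad Y_l=0\ \text{ for }t\ge\max I_l,
\end{equation}
with $q^l$ extended by zero. A Fourier component of the right side has the form
$r(t)e^{-im\theta}$ with $m\ge k_l$. The corresponding component of $Y_l$ is
$y(t)e^{-im\theta}$, where
\[
y(t)=\int_0^\infty\Gamma(s)r(t+s)\,ds,\qquad
\Gamma(s)=\tfrac12e^{-ms}(e^{2s}-1).
\]
For $m\ge8$ we have $m|\Gamma|+|\Gamma'|\le Ce^{-ms/2}$. Together with the
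equation for $y$, this gives
\begin{equation}\label{yb}
m^2|y|+m|y'|+|y''|\le C\sup|r| .
\end{equation}
On this mode $P=Q+4m(\partial_t+1)$, and so
\begin{equation}\label{Py}
Py=r+\int_0^\infty\mathcal K(s)r(t+s)\,ds,\qquad
|\mathcal K(s)|\le Cme^{-ms/2}.
\end{equation}
The same formula relates $(Py)'$ to $r'$.

Put $Y=\sum_lY_l$, and define $(Tq)^j$ by
$PY=4k_j^2E_je^{ik_j\theta}(Tq)^j$ on $I_j$. Only the terms $l\ge j$
contribute. If $t\in I_j$, $s\ge0$ and $t+s\in I_l$, then
$E_l(t+s)\le CE_j(t)$ and $s\ge(t_l-t_j)/2$. By \eqref{seq},
\[
m(t_l-t_j)\ge A(l-j),\qquad k_l\le2^{l-j}k_j,\qquad
\alpha_l\le16^{l-j}\alpha_j .
\]
Summing \eqref{Py} over the Fourier modes and over $l$, we obtain for large $A$
\begin{equation}\label{T}
\|(Tq)^j\|_j\le C\sum_{l\ge j}(k_l/k_j)^3e^{-A(l-j)/4}\|q^l\|_l
\le C\alpha_j\|q\|_{\mathcal X}.
\end{equation}

\medskip\noindent{\it Step 3. The exact solution.}
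Let $Z=Z^*+Y$. For $t$ outside $\bigcup I_j$ we have $QZ=0$, and we take
$\nu=0$ there. On $I_j$, by \eqref{approx} and \eqref{Yl}, the equation
$QZ=\nu\overline{PZ}$ becomes
\begin{equation}\label{fix}
f^j+q^j=\nu_j\,\overline{\big(1+b^j+(Tq)^j\big)} .
\end{equation}
Let $\Pi$ be the projection onto the modes $m>0$. For $g\in\mathcal X$ define,
component by component,
\[
\nu=2\Re\Pi(f-g),\qquad q=\nu+g-f,\qquad
\mathcal F(g)=\nu\,\overline{(b+Tq)} .
\]
Then $\nu$ is real. Since $\Pi f=f$, we have $\Pi q=0$, so $Tq$ is defined. A
fixed point of $\mathcal F$ solves \eqref{fix}.

Let $D=C_\eta$ be the bound for $f$ in \eqref{bf}. If
$\|g\|_{\mathcal X}\le D$, then $\|\nu\|_{\mathcal X}\le4D$ and
$\|q\|_{\mathcal X}\le6D$. Since $\alpha_j\le A^{-2}$, \eqref{bf} and \eqref{T}
give
\[
\|b^j+(Tq)^j\|_j\le C\eta+C_\eta/A+6CD/A^2\le\tfrac18,
\]
once $\eta$ is small and $A$ is large. Hence $\mathcal F$ maps the ball
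$\|g\|_{\mathcal X}\le D$ into itself. Its Lipschitz constant there is at most
$\frac14+12CD/A^2\le\frac12$. The contraction principle provides a fixed point.
The bound on $\|\nu\|_{\mathcal X}$ gives (a), and the last display shows that
$PZ\ne0$ on $I_j$.

\medskip\noindent{\it Step 4. Regularity and vanishing.}
Now $\eta$ is fixed. Write $Z=\sum_lZ_l$ with $Z_l=a_lE_le^{ik_l\theta}+Y_l$.
If $l\ge2$, then $h\ge\frac9{10}h(t_{l-1})$ on $I_l$ and on the support of
$a_l$. We also have $t_l\le l$, $k_l\le2^lk_0$ and $h(t_{l-1})\ge A(l-1)$.
Using \eqref{yb} and passing to Cartesian derivatives, we get for large $A$
\begin{equation}\label{Zl}
\|Z_l\|_{C^2(\C)}\le Ce^{2t_l}k_l^2e^{-\frac9{10}h(t_{l-1})}
\le Ck_0^2e^{-h(t_{l-1})/2}.
\end{equation}
For $Z_0-z^{k_0}$ and $Z_1$ we use $h\ge-k_0/10$ instead, which gives the bound
$Ck_0^2e^{k_0/10}$. Thus the series converges in $C^2$ and (b) holds.

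If $J<\infty$, then $Z=E_Je^{ik_J\theta}$ to the right of $I_J$. If $J=\infty$,
each $Z_l$ vanishes for $t\ge t_{l+2}$. So $Z$ and its derivatives up to order
two vanish for $|z|\le e^{-\lim t_j}$, and \eqref{belt} holds there too.
Finally, if $t_j\to\infty$, then \eqref{Zl} gives
$|\nabla Z|\le Ck_0^2e^{-h(t-3)/2}$ for large $t$. Since $h(t)/t\to\infty$,
this proves (c).
\eproof

\noindent{\it Proof of Theorem~\ref{thm3}.}
(i) Let $0<\varepsilon_1<1$ and $d(k)=k\sqrt{\varepsilon_1\omega(1/k)}$. Then
$d(k)$ increases to $\infty$, while $d(k)/k$ decreases to $0$. Take
$J=\infty$, $k_0$ large, and $d_j=\lfloor d(k_j)\rfloor$. Then
$d_j\le d(k)\le4d_j$ for $k_j\le k\le k_{j+1}$, and \eqref{seq} holds. Since
$1/d_j=(k_{j+1}-k_j)/d_j^2$, we have
\begin{equation}\label{tj}
\frac1{\varepsilon_1}\int_{1/k_j}^{1/k_0}\frac{ds}{\omega(s)}\le t_j
\le\frac{16}{\varepsilon_1}\int_{1/k_j}^{1/k_0}\frac{ds}{\omega(s)} .
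\end{equation}
As $\omega$ is not Osgood, $t_\infty\le1$ when $k_0$ is large. Now
$\alpha_j\le\varepsilon_1\omega(1/k_j)$, so (a) and the concavity of $\omega$
give
\[
|\nu_j(z)-\nu_j(z')|\le C\varepsilon_1\omega(1/k_j)\min\{1,k_j|z-z'|\}
\le C\varepsilon_1\omega(|z-z'|).
\]
The supports of the $\nu_j$ are disjoint, so
$\sup|\nu|+[\nu]_\omega\le C\varepsilon_1$. For small $\varepsilon_1$,
Lemma~\ref{reduce} provides the required $\mu$ and $u$. The solution vanishes
on a disc by (c), and is nonzero by (b). For $n\ge3$, extend $\mu,\lambda,u$
independently of $x_3,\dots,x_n$ and put $u_3=\dots=u_n=0$. The only new stress
components are $\sigma_{ii}=\lambda\div u$ for $i\ge3$. They do not depend on
$x_i$, so \eqref{lame} still holds.

(ii) Take $J=\infty$ and $d_j=1$, so that $t_j=j$, $k_j=k_0+j$ and
$\alpha_j=k_j^{-2}$. By (a), $\nu$ is continuous, $|\nu|\le Ck_0^{-2}$, and
$\sum\nu_j$ converges in $H^1$, with
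\[
\int_{\C}|\nabla\nu|^2\,dA\le C\sum_jk_j^2\alpha_j^2\le C/k_0 .
\]
For large $k_0$ the conclusion follows from Lemma~\ref{reduce}, (b) and (c).
\eproof

\begin{remark}\label{last}\rm
Let $\omega$ be an Osgood modulus with $\omega(s)/s\to\infty$ as $s\to0$. Use
the sequence from (i), but stop at the first $J$ with $t_J\ge1$. This index
exists by \eqref{tj}, and $t_J\le2$, so again
$[\nu]_\omega\le C\varepsilon_1$. The upper bound in \eqref{tj} gives
\[
\log(k_J/k_0)\ge\tfrac1{16}\varepsilon_1k_0\,\omega(1/k_0)\to\infty
\qquad(k_0\to\infty).
\]
By (c), $u$ vanishes at $0$ to order $k_J-1$. By (b),
$u=k_0\bar z^{k_0-1}+O(k_0^2e^{k_0/10})$, so $N\le Ck_0$ on the ball $B_8$.
Shrinking $B_8$ to $B_R$ multiplies $[\mu]_\omega$ by at most $8/R$, which can
be offset by the choice of $\varepsilon_1$. Thus the vanishing order is not
$O(N)$ in the class $[\mu]_\omega\le M_0$, and \eqref{three} fails in this
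class. For the log-Lipschitz modulus the same inequality gives
$k_J\ge k_0^{1+\varepsilon_1/32}$. A power of $N$ greater than one is therefore
needed in Theorem~\ref{thm1}.
\end{remark}

\end{document}
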